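# Multitype Brownian trees as scaling limits of uniform spanning trees of dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Gromov–Hausdorff–Prohorov scaling limits of uniform spanning trees of connected graphs with $n$ vertices and minimum degree at least $\delta n$, with no expansion assumption. Along subsequences, the vertices split into boundedly many types, and the tree, with distances divided by $\sqrt n$, converges to a compact space that we call a *multitype Brownian tree*. This space is built by cutting one Brownian continuum random tree (CRT) per type into fragments, regluing the fragments across types, and joining the resulting trees along a finite random hypertree. All parameters are read off from the graph. As a consequence, the limit is the CRT if and only if the spectral gap is much larger than $n^{-1/2}$.

This goes beyond the diameter bounds of Alon, Nachmias and Shalev and the limit theorem of Archer and Shalev for dense expanders. The construction adapts the gluing of single-type subtrees that Angtuncio Hernández and Clancy used for multitype branching trees.

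## 1. Introduction

In this article we describe every scaling limit of the uniform spanning tree (UST) of a graph of linear minimum degree. The limits form a finite-parameter family of random real trees with types, of which the CRT is the one-type member.

Aldous [Ald91, Ald93] proved that the UST of the complete graph converges to the CRT. Peres and Revelle [PR04] and Schweinsberg [Sch09] obtained the same finite-dimensional limit on tori of dimension at least five and of dimension four, respectively. Archer, Nachmias and Shalev [ArNS24] proved convergence in the Gromov–Hausdorff–Prohorov (GHP) topology for high-dimensional transitive graphs. For dense graphs the following is known.

**Theorem 1.1** (Archer–Shalev [AS24, Theorem 1.3]). *Fix $\delta,\gamma>0$. Let $G_n$ have $n$ vertices, edge weights in $[0,1]$ and minimum degree at least $\delta n$. Suppose that every cut $(S,S^c)$ has weight at least $\gamma|S||S^c|$. Then there are $\alpha_n\in[1,1/\delta]$ such that the UST of $G_n$, with distances multiplied by $\sqrt{\alpha_n/n}$ and with the uniform measure, converges to the CRT in the GHP topology.*

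Without the condition on cuts, Alon, Nachmias and Shalev [AlNS22] proved that the diameter is still of order $\sqrt n$. Archer and Shalev point out that no single limit exists in this generality, since two cliques joined by one edge do not give the CRT. These works leave open which limits occur and when the CRT is the limit. We answer both questions.

**Theorem 1.2** (Informal statement of Theorems 2.3 and 2.4). *Let $G_n$ be connected, with $n$ vertices and minimum degree at least $\delta n$. Along subsequences, the vertices can be given at most $1/\delta$ types so that the UST, rescaled by $n^{-1/2}$ and carrying one measure per type, converges to a multitype Brownian tree. The UST converges to the CRT under some rescaling if and only if $\sqrt n$ times the spectral gap tends to infinity.*

### 1.1. Outline of proof technique

Angtuncio Hernández and Clancy [AC25], building on Sénizergues [Sén22], cut a multitype branching tree into its maximal single-type subtrees. They pass to the limit in each piece and glue the limits back together, recording the types in a vector-valued measure. A spanning tree has no types to begin with, but the bottlenecks of the graph supply them.

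The relevant size of a bottleneck is $n^{3/2}$ edges. Wider ones are invisible in the limit. Those of order $n^{3/2}$ separate types, which a typical tree path changes a bounded number of times. Narrower ones separate *classes* of types, which touch at finitely many points in the limit.

We first compute the asymptotic probability that the UST contains a given subtree, using a determinant that reduces to one row per type. We then identify the answer on a block graph, where the single-type subtrees are exactly Cayley trees and can be glued as in [AC25]. Next, a signed identity cuts the UST between classes. It handles narrow bottlenecks of arbitrary and unrelated sizes at once. Finally, a chaining argument controls the part of the tree that is far from finitely many sampled points.

## 2. Main Results

### 2.1. Dense graphs and their types

A weighted graph is a finite set $V$ with symmetric weights $w(x,y)\in[0,1]$, where $w(x,x)=0$. Its edges are the pairs of positive weight. Put
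$$w(B,B')=\sum_{x\in B,\,y\in B'}w(x,y),\qquad d(x)=w(x,V),\qquad \mathrm{vol}(B)=w(B,V).$$
For a set $F$ of edges, $w(F)$ is the product of their weights. The UST $T$ is drawn with probability proportional to $w(T)$. Let $P(x,y)=w(x,y)/d(x)$, and let $0=\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $I-P$.

A sequence $(G_n)$ is *$\delta$-dense* if $G_n$ is connected, has at most $n$ vertices, and satisfies $d(x)\ge\delta n$ for all $x$. The index $n$ may run along a subsequence and is usually omitted.

Given a partition $V=V_1\sqcup\dots\sqcup V_k$ into *types*, set
$$p_x(i)=P(x,V_i),\qquad c_{ij}=\sum_{x\in V}d(x)p_x(i)p_x(j)-w(V_i,V_j).\tag{2.1}$$
We use the following assumptions, with $k$ fixed.

- **A.1** For some $\delta'>0$, we have $w(x,V_i)\ge\delta'n$ for all $i$ and all $x\in V_i$.
- **A.2** For $i\ne j$, we have $w(V_i,V_j)=O(n^{3/2})$.
- **A.3** The smallest spectral gap $\gamma_n$ of the induced graphs $G[V_i]$ satisfies $\sqrt n\,\gamma_n\to\infty$.
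- **A.4** The following limits exist:
$$\frac{|V_i|}n\to m_i,\qquad\frac{\mathrm{vol}(V_i)}{n^2}\to v_i,\qquad\frac{n\sum_{x\in V_i}d(x)^2}{\mathrm{vol}(V_i)^2}\to\beta_i,\qquad\frac{c_{ij}}{n^{3/2}}\to v_iq_{ij}.$$

By Lemma 3.1, $Q=(q_{ij})$ is a Markov generator, reversible with respect to $v$. By Cauchy–Schwarz, $m_i\beta_i\ge1$. We call $(m,\beta,Q)$ a *parameter set* if it has these two properties, $m_i>0$, and $\sum_im_i\le1$. The communicating classes of $Q$ are denoted by $I_1,\dots,I_r$, and $C_a=\bigcup_{i\in I_a}V_i$.

### 2.2. Gluing patterns

A *junction* is a set of at least two types lying in pairwise different classes. A *pattern* is a set of junctions such that the incidence graph between classes and junctions is a tree. For $r=1$ the only pattern is the empty one.

A *link* is a set $E$ of $r-1$ edges of $G$ that becomes a spanning tree when each $C_a$ is contracted to a point. Let $Y(E)$ be its set of endpoints, and orient its edges arbitrarily. For $\kappa:Y(E)\to[r]$, define
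$$B_E(\kappa)=\big(\mathbf 1\{\kappa(e^+)=a\}-\mathbf 1\{\kappa(e^-)=a\}\big)_{e\in E,\ 2\le a\le r}.$$
Its determinant is $\pm1$ if $\kappa$ maps $E$ to a spanning tree of $[r]$, and is $0$ otherwise. Let $\kappa_0(x)$ be the class of $x$, and put
$$s(E,\kappa)=\det B_E(\kappa_0)\,\det B_E(\kappa).$$

Let $K_n$ be the total weight of all links, and draw a link $E$ with probability $w(E)/K_n$. Give each $y\in Y(E)$ an independent type $\theta(y)$ with law $p_y$, and let $\bar\theta(y)$ be the class of that type. If $s(E,\bar\theta)\ne0$, the sets of types carried by the connected components of $E$ form a pattern $g(E,\theta)$. Define
$$\varpi_n(g)=\mathbf E\big[s(E,\bar\theta)\,\mathbf 1\{g(E,\theta)=g\}\big].\tag{2.2}$$

- **A.5** For each pattern $g$, the numbers $\varpi_n(g)$ converge to a limit $\varpi(g)$.

### 2.3. Multitype Brownian trees

We normalize the CRT to have mass one and two-point distance density $te^{-t^2/2}$. Let $\mathrm{AP}(t)$ be the law of the ranked masses obtained by cutting it at rate $t$ along its skeleton [AP98].

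**Construction 2.1** (The tree of a class $I$). If $I=\{i\}$, take a CRT, multiply its distances by $\beta_i^{-1/2}$, and give it mass $m_i$ of type $i$. Otherwise proceed as follows, with all choices independent.

- For $i\in I$, sample $(y_{i,\alpha})_{\alpha\ge1}$ from $\mathrm{AP}(|q_{ii}|/\sqrt{\beta_i})$.
- Let the *piece* $(i,\alpha)$ be a CRT with distances multiplied by $\sqrt{y_{i,\alpha}/\beta_i}$, carrying mass $m_iy_{i,\alpha}$ of type $i$.
- Run a Markov chain on the pieces, started at $(\min I,1)$, that moves from $(i,\alpha)$ to $(j,\alpha')$ with probability $q_{ij}y_{j,\alpha'}/|q_{ii}|$ for $j\neq i$. It visits every piece almost surely.
- Whenever the chain enters a piece for the first time, identify a point of that piece with a point of the piece just left. Both points are sampled from the normalized mass measures.

Complete the resulting metric space, and let $\mu_i$ be the sum of the measures of the pieces of type $i$.

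**Construction 2.2** (The multitype Brownian tree). Take independent trees for $I_1,\dots,I_r$, and an independent pattern with law proportional to $\varpi$. For each junction and each type $i$ in it, sample an independent point from $\mu_i/m_i$. Identify the points that belong to the same junction. We write $\mathscr T(m,\beta,Q,\varpi)$ for the resulting space, equipped with $\vec\mu=(\mu_1,\dots,\mu_k)$.

### 2.4. Main Result

The GHP distance between compact spaces with $k$ measures is the infimum, over isometric embeddings in a common space, of the Hausdorff distance plus the $k$ Prohorov distances. Let $\mu_{n,i}$ be $1/n$ times the counting measure on $V_i$.

**Theorem 2.3** (Classification of the scaling limits).

1. *Every $\delta$-dense sequence has a subsequence with partitions satisfying A.1–A.5 and $k\le1/\delta$.*
2. *Under A.1–A.5, the numbers $\varpi(g)$ are non-negative with positive sum, $\mathscr T(m,\beta,Q,\varpi)$ is almost surely compact, and in the GHP topology*
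$$\big(T_n,\ n^{-1/2}d_{T_n},\ \vec\mu_n\big)\overset{d}{\Longrightarrow}\mathscr T(m,\beta,Q,\varpi).$$
3. *Every parameter set, together with any deterministic pattern, arises from a sequence that is $\delta$-dense for some $\delta>0$.*

**Theorem 2.4** (Criterion for the CRT). *Let $(G_n)$ be $\delta$-dense, with $G_n$ having exactly $n$ vertices. There are constants $a_n$ such that $(T_n,a_nd_{T_n})$, with the uniform measure, converges to the CRT in the GHP topology if and only if $\sqrt n\,\lambda_2(G_n)\to\infty$. One can then take $a_n^2=\sum_xd(x)^2/\mathrm{vol}(V)^2$.*

### 2.5. Discussion and Applications

**Relation to earlier work.** Partitioning a dense graph at the scale $n^{3/2}$ is an idea of [AlNS22]. Theorem 2.3 identifies the limit laws of the diameter whose order is found there. The minimum degree hypothesis cannot simply be dropped, by the examples in [AS24]. Local limits on dense graphs are treated in [HNT18], and rooted forests on a graph with two communities in [AGMQ19].

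Informally, Construction 2.1 is a multitype Lévy tree of [AC25], with Brownian diagonal and linear off-diagonal terms, conditioned on the mass of every type. The theorem of [AC25] uses a different conditioning, so we use their decomposition and not their theorem. The chain on pieces is a multitype version of the birthday construction of [CP00].

**Two cliques.** Join two cliques of size $n/2$ by $(q+o(1))n^{3/2}/4$ edges, with $o(n)$ of them at each vertex. For $0<q<\infty$, Theorem 4.1 shows that the limiting distance between two uniform vertices has density
$$t\longmapsto\mathbf E\Big[\Big(t+\frac{2\ell_1\ell_2}q\Big)e^{-\ell_1^2-\ell_2^2}\Big].$$
Here $\ell_1,\ell_2$ are the occupation times on $[0,t]$ of a stationary two-state chain with jump rate $q$. With $o(n^{3/2})$ joining edges, the limit is two independent CRTs glued at random points.

**Vertices that bridge types.** Connect the two cliques instead through $q\sqrt n$ extra vertices adjacent to everything. The limit is the same, although the cut now has twice as many edges. This is why (2.1) is not simply the size of the cut. Three cliques joined through a single such vertex give three CRTs glued at one point.

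### 2.6. Overview of the Article

Section 3 constructs the types and proves the random walk estimates. Section 4 finds the marginals within classes. Section 5 glues the classes and proves Theorem 2.3. Section 6 proves Theorem 2.4.

## 3. Random Walks on Dense Graphs

### 3.1. Known results

We write $M_B$ for the principal submatrix of $M$ indexed by $B$.

**(K1)** *Matrix-tree theorem.* Let $L$ be the Laplacian of a connected weighted graph, and $Z$ the total weight of its spanning trees. For positive numbers $\pi_x$, the non-zero eigenvalues of $\mathrm{diag}(\pi)^{-1}L$ have product $Z\sum_x\pi_x/\prod_x\pi_x$. For $A\neq\emptyset$, $\det L_{A^c}$ is the total weight of the spanning forests in which each tree contains exactly one vertex of $A$.

Let $F_A$ be such a forest, drawn proportionally to its weight. The *line* of a vertex is its path to $A$, and $\mathrm{hgt}(F_A)$ is the maximal length of a line.

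**(K2)** *Sampling* [Wil96, Ald90, Bro89]. The lines of given vertices in $F_A$ can be generated by successively loop-erasing independent random walks, each stopped on hitting $A$ or an earlier line (Wilson). The first-entrance edges of a random walk form a UST (Aldous–Broder).

**(K3)** *Cayley trees* [Ald93]. In a uniform labelled tree on $N$ vertices, the subtree spanned by $p$ uniform vertices, rescaled by $N^{-1/2}$, converges to the subtree spanned by $p$ sampled points of the CRT. The latter is binary, has these points as its leaves, and has length tending to infinity with $p$. The mass measure has full support.

**(K4)** *Forests* [AP98]. In a uniform rooted forest on $N$ labelled vertices with $(t+o(1))\sqrt N$ trees, where $t>0$, the ranked tree sizes divided by $N$ converge in law in $\ell^1$ to $\mathrm{AP}(t)$. The limiting masses sum to one.

**(K5)** *Improved Cheeger inequality* [KLLOT13, Theorem 1.1]. For every weighted graph and $h\ge2$, some cut satisfies
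$$w(S,S^c)\le C h\lambda_2\lambda_h^{-1/2}\min(\mathrm{vol}(S),\mathrm{vol}(S^c)),$$
where $C$ is universal.

### 3.2. Existence of the types

**Lemma 3.1.** *Part 1 of Theorem 2.3 holds. Under A.1–A.4, $Q$ is a generator reversible with respect to $v$, and the total weight of the edges between different classes is $o(n^{3/2})$.*

*Proof.* Consider partitions, defined along subsequences, into $k$ parts of size at least a constant times $n$, that satisfy A.2. Averaging the degrees over a part shows that it has at least $(\delta-o(1))n$ vertices. Hence $k\le1/\delta$, and we take $k$ maximal.

Only $O(\sqrt n)$ vertices have weight less than $\delta n/2$ to their own part. Move each of them to a part to which it has weight at least $\delta n/k$. This preserves A.2 and gives A.1 with $\delta'=\delta/(3k)$.

Suppose that the gap of some $G[V_i]$ is $O(n^{-1/2})$ along a subsequence. The squared transition matrix of $G[V_i]$ has trace at most $1/\delta'$, so at most $4/\delta'$ of its Laplacian eigenvalues are below $1/2$. (This use of (K5) is recorded in [AlNS22], where it is credited to Farhadi, Ghoshal, Louis and Tetali.) By (K5), $G[V_i]$ has a cut of weight at most $O(n^{-1/2})$ times the smaller of the two volumes. Each side then contains a vertex with at least half of its weight in $G[V_i]$ on that side, so each side has at least $\delta'n/2$ vertices. This contradicts the maximality of $k$, and A.3 follows.

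The matrix $(c_{ij})$ is symmetric with zero row sums, and its entries are $O(n^{3/2})$ by A.2. So A.4 and A.5 hold along a further subsequence. Finally, for $i\ne j$,
$$c_{ij}\ge\sum_{x\in V_i,\,y\in V_j}w(x,y)\big(p_x(i)+p_y(j)-1\big)\ge\frac{\delta'}2w(V_i,V_j)-O(n).$$
Indeed, $p_x(i)$ and $p_y(j)$ are at least $\delta'$, and both are below $1-\delta'/2$ for only $O(n)$ pairs $(x,y)$. Thus $q_{ij}\ge0$, and $q_{ij}=0$ forces $w(V_i,V_j)=o(n^{3/2})$. ∎

From now on we assume A.1–A.5 and decrease $\delta$ so that $\delta'=\delta$.

### 3.3. The bottom of the spectrum

Put $\langle f,g\rangle=\sum_xd(x)f(x)g(x)$, with norm $\|\cdot\|$, and $\mathcal E(f)=\langle f,(I-P)f\rangle$. Let $(\varphi_h)$ be orthonormal eigenfunctions for $(\lambda_h)$. The degree bound gives, for $l\geq1$,
$$P^l(x,y)\le\frac1{\delta n},\qquad\max|Pf|\le\frac{C\|f\|}n,\qquad\sum_h(1-\lambda_h)^2\varphi_h(x)^2=\frac{P^2(x,x)}{d(x)}\le\frac1{(\delta n)^2}.\tag{3.1}$$
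Assumption A.2 gives
$$\sum_i\sum_{x\in V_i}(1-p_x(i))=O(\sqrt n).\tag{3.2}$$
Let $e_i=\mathbf 1_{V_i}/\sqrt{\mathrm{vol}(V_i)}$, and define the $k\times k$ matrices
$$\Theta_{hi}=\langle\varphi_h,e_i\rangle,\qquad\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_k),\qquad\hat Q_{ij}=\sqrt{v_i/v_j}\,q_{ij}.$$

**Lemma 3.2.** *We have $\lambda_k=O(n^{-1/2})$, $\sqrt n\,\lambda_{k+1}\to\infty$, $\Theta^{\mathsf T}\Theta\to I$ and $\sqrt n\,\Theta^{\mathsf T}\Lambda\Theta\to-\hat Q$. Uniformly in $x$, for $h\le k$,*
$$n\varphi_h(x)=\sum_i\Theta_{hi}\,p_x(i)/\sqrt{v_i}+o(1).\tag{3.3}$$

*Proof.* Since $\mathcal E(e_i)=O(n^{-1/2})$, the min-max principle gives the first claim. If $f$ has mean zero on each $V_i$ with respect to the degrees of $G[V_i]$, then $\mathcal E(f)\ge\delta\gamma_n\|f\|^2$. Hence $\lambda_{k+1}\ge\delta\gamma_n$.

Let $\Pi$ be the projection onto $\varphi_1,\dots,\varphi_k$. Then $\|e_i-\Pi e_i\|^2\le\mathcal E(e_i)/\lambda_{k+1}\to0$. So $\Theta^{\mathsf T}\Theta\to I$, and consequently $\|\varphi_h-\sum_i\Theta_{hi}e_i\|\to0$. Applying $P$ and (3.1) gives (3.3).

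By (3.2), $\sum_x|(I-P)\mathbf 1_{V_j}(x)|=O(\sqrt n)$. By (3.1) it follows that $\|P(I-P)e_j\|=O(n^{-1/2})$. Therefore
$$\frac{-c_{ij}}{\sqrt{\mathrm{vol}(V_i)\mathrm{vol}(V_j)}}=\langle e_i,P(I-P)e_j\rangle=\sum_{h\le k}\lambda_h(1-\lambda_h)\Theta_{hi}\Theta_{hj}+o(n^{-1/2}),$$
which gives the remaining limit. ∎

**Lemma 3.3.** *For $g\in C_c([0,\infty))$, uniformly in $x,y$,*
$$n^{3/2}\sum_{l\ge1}g\Big(\frac l{\sqrt n}\Big)\frac{P^l(x,y)}{d(y)}=\sum_{i,j}\frac{p_x(i)p_y(j)}{v_j}\int_0^\infty g(t)e^{tQ}(i,j)\,dt+o(1).$$

*Proof.* By (3.1) we may assume that $g$ is $C^1$ and drop the term $l=1$. Expand $P^l(x,y)/d(y)=\sum_h(1-\lambda_h)^l\varphi_h(x)\varphi_h(y)$. For $h>k$, summation by parts gives
$$\Big|\sum_{l\ge2}g(l/\sqrt n)(1-\lambda_h)^{l-2}\Big|\le C/\lambda_{k+1}.$$
By (3.1), these terms contribute $O(1/(\sqrt n\lambda_{k+1}))=o(1)$ in total. For $h\le k$, the sum over $l$ is $\sqrt n\,(\int g(t)e^{-t\sqrt n\lambda_h}dt+o(1))$. Lemma 3.2 now gives the claim. ∎

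**Lemma 3.4.** *Fix $K$. Uniformly over sets $A$ with $1\le|A|\le K\sqrt n$,*
$$\frac{n^{k/2}\det(I-P)_{A^c}}{\prod_{h>k}\lambda_h}=\det\big(\Gamma(A)-\hat Q\big)+o(1),\qquad\Gamma_{ij}(A)=\frac1{n^{3/2}}\sum_{x\in A}\frac{d(x)p_x(i)p_x(j)}{\sqrt{v_iv_j}}.$$

*Proof.* Let $S(x,y)=w(x,y)/\sqrt{d(x)d(y)}$ and $\psi_h=\sqrt d\,\varphi_h$. Put $N=\sum_{h>k}\psi_h\psi_h^{\mathsf T}/\lambda_h$ and $\Psi=(\psi_h(x))_{x\in A,\,h\le k}$. The identity $1/\lambda=(2-\lambda)+(1-\lambda)^2/\lambda$ gives
$$N-I=S-\sum_{h\le k}(2-\lambda_h)\psi_h\psi_h^{\mathsf T}+\sum_{h>k}\frac{(1-\lambda_h)^2}{\lambda_h}\psi_h\psi_h^{\mathsf T}.$$
Restrict to $A$. The first term has entries at most $1/(\delta n)$, so its trace norm is at most $|A|^{3/2}/(\delta n)$. By (3.1), the two sums have trace norms $O(|A|/n)$ and $O(|A|/(n\lambda_{k+1}))$. Hence $N_A-I\to0$ in trace norm.

Apply Jacobi's complementary minor identity to $(1+\varepsilon)I-S$, use the matrix determinant lemma, and let $\varepsilon\downarrow0$. This yields
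$$\det(I-P)_{A^c}=\prod_{h>k}\lambda_h\cdot\det N_A\cdot\det\big(\Lambda+\Psi^{\mathsf T}N_A^{-1}\Psi\big).$$
Here $\det N_A\to1$, and $\sqrt n\,\Psi^{\mathsf T}N_A^{-1}\Psi=\Theta\Gamma(A)\Theta^{\mathsf T}+o(1)$ by (3.3). Lemma 3.2 finishes the proof. ∎

### 3.4. Forests rooted at a large set

Let $\tau_A$ be the hitting time of $A$, and $\mathrm{hit}(A)=\max_x\mathbf E_x\tau_A$.

**Lemma 3.5.** *We have $\mathrm{hit}(A)\le C\xi$, where $\xi=\gamma_n^{-1}+\max_in/|A\cap V_i|$ and $C$ depends only on $\delta$ and $k$.*

*Proof.* Let $f$ vanish on $A$, and let $\bar f_i$ be its mean for the degrees of $G[V_i]$. Then $\sum_{y\in V_i}(f(y)-\bar f_i)^2\le\mathcal E(f)/(\delta n\gamma_n)$. For $x\in A\cap V_i$, put $f_x=\sum_{y\in V_i}w(x,y)f(y)/w(x,V_i)$. Jensen's inequality gives
$$(f_x-\bar f_i)^2\le\frac{\mathcal E(f)}{\delta^2n^2\gamma_n},\qquad\delta n\sum_{x\in A\cap V_i}f_x^2\le\mathcal E(f).$$
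Thus $\bar f_i^{\,2}\le C\xi\mathcal E(f)/n^2$, and so $\|f\|^2\le C\xi\mathcal E(f)$.

Now take $f(x)=\mathbf E_x\tau_A$. Then $\mathcal E(f)=\langle f,1\rangle\le n\|f\|$, so $\|f\|\le C\xi n$. By (3.1), $f\le1+Pf\le1+C\xi$. ∎

The next proof uses Hutchcroft's Poissonian form of the Aldous–Broder algorithm [Hut18], which was applied to diameters in [MNS21].

**Lemma 3.6.** *For each $\varepsilon\in(0,1)$ there is $\zeta>0$ such that, for large $n$, every set $A$ with $|A|\le\delta n/2$ and $\mathrm{hit}(A)\le\zeta\sqrt n$ satisfies $\mathbf P(\mathrm{hgt}(F_A)>\varepsilon\sqrt n)\le\varepsilon$.*

*Proof.* Contract $A$ to a vertex $\partial$ and delete loops. Let independent random walk excursions from $\partial$ arrive at the times of a Poisson process of rate $w(A,A^c)$. Let $W_u$ consist of $\partial$ and the vertices visited up to time $u$. Let $F^u$ be the first-entrance tree of the excursions after time $u$. Each $F^u$ has the law of $F_A$ and is independent of $W_u$. A vertex outside $W_u$ has the same parent in $F^0$ and in $F^u$.

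Take $\zeta\le\delta/2$. By reversibility, the excursions that meet a set $B\subset A^c$ with $|B|\le\sqrt n$ arrive at rate
$$\sum_{x\in B}d(x)\mathbf P_x(\tau_A<\tau_B^+)\ge\delta n|B|\Big(1-\frac{|B|\,\mathrm{hit}(A)}{\delta n}\Big)\ge\frac{\delta n|B|}2,\tag{3.4}$$
where $\tau_B^+$ is the return time. Those that meet a given vertex arrive at rate at most $n$.

Set $\varepsilon'=\varepsilon/11$, $u_j=2^jRn^{-3/2}$ and $s_j=\lceil2^{-j/2}\varepsilon'\sqrt n\rceil$, where $R$ is a large constant. Let $J$ be the first index with $u_J\ge n^{-3/4}$. By (3.4), $W_{u_J}$ contains every vertex with probability $1-o(1)$. Also $\sum_{j<J}2s_j\le10\varepsilon'\sqrt n$ for large $n$.

*The later levels.* Call $x\in W_{u_{j+1}}$ *$j$-bad* if the first $s_j$ vertices of its line in $F^0$ lie outside $W_{u_j}$. In that case $x$ is visited during $(u_j,u_{j+1}]$, and these vertices also begin its line in $F^{u_j}$. Condition on the excursions after $u_j$ and use (3.4). This shows that a given vertex is $j$-bad with probability at most $nu_j\exp(-\delta ns_ju_j/2)$.

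If a vertex of $W_{u_{j+1}}$ is at distance at least $2s_j$ from $W_{u_j}$ in $F^0$, then at least $s_j$ vertices are $j$-bad. By Markov's inequality, this has probability at most
$$(R/\varepsilon')\,2^{3j/2}\exp\big(-\delta R\varepsilon'2^{j/2}/2\big).$$
Fix $R$ so that the sum of these bounds over $j\ge0$ is at most $\varepsilon'$.

*The first level.* Concatenate the excursions into one walk. Those before time $u_0$ have mean total length at most $R\sqrt n$. So their total length is at most $N=\lceil R\sqrt n/\varepsilon'\rceil$ with probability at least $1-\varepsilon'$.

Each step lands on a given $x\ne\partial$ with conditional probability at most $2/(\delta n)$; for steps from $\partial$ this uses $|A|\le\delta n/2$. Hence there is a constant $M$ such that, with probability at least $1-\varepsilon'$, at most $M$ of the first $N$ steps revisit a vertex other than $\partial$.

Put $s=\lfloor\varepsilon'\sqrt n/(2M+2)\rfloor$, and split time into blocks of length $s$. The probability that an excursion within the first $N$ steps is longer than $2s$ is at most $(N/s+1)\mathrm{hit}(A)/s$. This is at most $\varepsilon'$ if $\zeta$ is small.

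A line in $F^0$ follows the walk backwards in time, and jumps to an earlier time only at a revisit. On the above events, the lines of all vertices in $W_{u_0}$ therefore have length at most $2s(M+1)\le\varepsilon'\sqrt n$. Adding up the levels proves the lemma. ∎

## 4. Subtrees Spanned by Finitely Many Points

### 4.1. The marginals

A *label set* is a finite set $U$ with a type map $\theta:U\to[k]$, containing at least two labels from each class. A *shape* $\mathbf s$ is a forest of $r$ trees. The leaves of its $a$-th tree are the labels of class $a$, and all other vertices have degree three. We call its vertices *nodes* and its edges *segments*.

Let $\Omega_U$ be the space of shapes together with numbers $\ell_{e,i}\ge0$, one for each segment $e$ and type $i$, such that $x_e:=\sum_i\ell_{e,i}>0$. Put $\ell_i=\sum_e\ell_{e,i}$.

In the disjoint union of the trees of Construction 2.1, sample a point from $\mu_{\theta(u)}/m_{\theta(u)}$ for each $u\in U$. These points span a forest that meets finitely many pieces. By (K3), and because each gluing identifies two sampled leaves, this forest has a shape in the above sense. Let $\ell_{e,i}$ be the length of segment $e$ that lies in pieces of type $i$. This defines a probability law $\mathbf P_U$ on $\Omega_U$. If $U$ has a label of type $i$, then $\ell_i>0$ almost surely.

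We also define a measure $\mathbf M_U$ on $\Omega_U$. For each shape, orient the segments and sum over all assignments of types to the branch points. A branch point of type $i$ has weight $v_i^2\beta_i$. For a segment $e$ from type $i$ to type $j$, take $x_e$ according to Lebesgue measure, and run the chain $J$ with generator $Q$ from $i$ for time $x_e$. Weight the outcome by $\mathbf 1\{J(x_e)=j\}/v_j$, and let $\ell_{e,\cdot}$ be the occupation times of the chain.

Write $v(I)=\sum_{i\in I}v_i$, and $\det'$ for the product of the non-zero eigenvalues.

**Theorem 4.1.** *We have $\mathbf P_U=\rho\cdot\mathbf M_U$, where*
$$\rho=\frac{\prod_av(I_a)}{\det'(-Q)}\,\det\big(\mathrm{diag}(\beta_i\ell_i)-Q\big)\exp\Big(-\frac12\sum_i\beta_i\ell_i^2\Big).$$

We prove this in Section 4.3.

### 4.2. The discrete weights

A forest $t=(t_1,\dots,t_r)$ in $G$, with vertices $(y_u)_{u\in U}$ marked, is *admissible* if it is a subdivision of a shape with $u$ placed at $y_u$, and each $t_a$ lies in $C_a$. Let $A_a$ be the vertex set of $t_a$, and $A=\bigcup_aA_a$. Define $\mathsf D(t)\in\Omega_U$ by letting $\sqrt n\,\ell_{e,i}$ be the number of type $i$ vertices on segment $e$. Set
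$$\nu_n(t)=\frac{w(t)}{\prod_{x\in A}d(x)}\cdot\det(I-P)_{A^c}\cdot\frac{\prod_a\mathrm{vol}(C_a)}{\prod_{h>r}\lambda_h}.\tag{4.1}$$
Thus $\nu_n(t)$ is $w(t)\det L_{A^c}$ times a constant that depends only on $G$ and the classes. When $r=1$, (K1) gives $\nu_n(t)=\mathbf P(t\subset T)$.

**Proposition 4.2.** *For $u\in U$, let $\eta_u$ be a measure on $V_{\theta(u)}$ with $\eta_u(x)\le C/n$ and total mass $|\eta_u|$. Put $\eta(t)=\prod_u\eta_u(y_u)$. For $H\in C_c(\Omega_U)$, uniformly in the measures $\eta_u$,*
$$\sum_{t\text{ admissible}}\nu_n(t)\eta(t)H(\mathsf D(t))=\prod_u|\eta_u|\int H\rho\,d\mathbf M_U+o(1).$$

*Proof.* Fix a shape $\mathbf s$. Subdivide each segment $e$ into $l_e\ge1$ edges, and call the resulting vertices *sites*. Throughout, $\sum_el_e=O(\sqrt n)$. For a map $\Phi$ from the sites to $V$, put
$$M_n(l,\Phi)=n^{3r/2}\prod_u\eta_u(\Phi u)\,\frac{\prod_{\text{edges }zz'}w(\Phi z,\Phi z')}{\prod_{\text{sites }z}d(\Phi z)}.$$
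Admissible forests of shape $\mathbf s$ correspond to injective maps that send the $a$-th tree into $C_a$. For these, Lemmas 3.2 and 3.4 give
$$\nu_n(t)\eta(t)=M_n(l,\Phi)\,\frac{\prod_av(I_a)}{\det'(-Q)}\Big(\det\big(\Gamma(A)-\hat Q\big)+o(1)\Big).\tag{4.2}$$

*Step 1: domination.* Root each tree at a leaf $u$. Let $\mathbf W_l$ be the law of the random walk indexed by the subdivided forest, with each root $u$ independently uniform on $V_{\theta(u)}$. A tree with $p$ leaves has $p-2$ branch points and $2p-3$ segments. Since $d\asymp n$, we get
$$M_n(l,\cdot)\le Cn^{-|\mathbf s|/2}\,\mathbf W_l,\tag{4.3}$$
where $|\mathbf s|$ is the number of segments. In particular the total mass, summed over $l$, is bounded.

Order the sites so that parents come before children. Under $\mathbf W_l$, each site takes any given value with conditional probability $O(1/n)$. Hence a given edge changes type with probability $O(n^{-1/2})$, and changes class with probability $o(n^{-1/2})$. So the requirement that each tree stays in its class can be dropped at a cost $o(1)$.

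*Step 2: moments.* Let $f_1,\dots,f_q$ be uniformly bounded functions on $V$ whose degree-weighted means on $V_i$ converge to numbers $\bar f_h(i)$. Fix segments $e_1,\dots,e_q$, and put $X_h=n^{-1/2}\sum_{z\in e_h}f_h(\Phi z)$. Let $N$ be the number of unordered pairs of distinct sites with the same image. We claim that, for $g$ continuous with compact support in $[0,\infty)^{|\mathbf s|}$ and $s\ge0$,
$$\begin{aligned}&\sum_{l,\Phi}M_n\,g(l/\sqrt n)\,N(N-1)\cdots(N-s+1)\prod_hX_h\\&\qquad=\prod_u|\eta_u|\int_{\mathbf s}g(x)\Big(\frac12\sum_i\beta_i\ell_i^2\Big)^s\prod_h\Big(\sum_i\bar f_h(i)\ell_{e_h,i}\Big)d\mathbf M_U+o(1).\end{aligned}\tag{4.4}$$

Expand the left side as a sum over $s$ distinct pairs of sites and $q$ single sites. A connected cluster of pairs that covers $j$ sites can be chosen in $O(n^{j/2})$ ways and costs $O(n^{1-j})$ in probability. So overlapping pairs contribute $o(1)$. Any other coincidence among the chosen sites and the nodes loses a factor $n^{-1/2}$.

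In the remaining terms, the $2s+q$ chosen sites are new nodes that subdivide $\mathbf s$, in one of finitely many arrangements. Fix the arrangement and sum over the images of all other sites. A new segment of length $l$ whose ends have images $x,y$ contributes $P^l(x,y)/d(y)$. A node with image $x$ contributes:

- $\eta_u(x)$, if it is the leaf $u$;
- $d(x)^2$, if it is a branch point;
- $n^{-1/2}d(x)f_h(x)$, if it is the $h$-th single site;
- $d(x)^2$ for the two sites together, if it belongs to a pair.

By (3.1), we may approximate $g$ uniformly by linear combinations of products of functions of the new lengths. Apply Lemma 3.3 to each new segment, and sum over the images of the nodes. By (3.2), all segments at a node, or at a pair, must have the same type $i$ there, up to a negligible error. The four kinds of factor become
$$|\eta_u|\mathbf 1\{i=\theta(u)\},\qquad n^3v_i^2\beta_i,\qquad n^{3/2}v_i\bar f_h(i),\qquad n^3v_i^2\beta_i,$$
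up to errors of smaller order.

Each new segment carries a factor $n^{-3/2}$, so the powers of $n$ cancel. Each chosen site of type $i$ creates one extra factor $1/v_i$. What remains is $\bar f_h(i)$ for a single site and $\beta_i$ for a pair. The Markov property, and summation over the arrangements, give (4.4).

*Step 3: conclusion.* The Bonferroni inequalities give
$$\Big|\mathbf 1\{N=0\}-\sum_{s<S}(-1)^s\binom Ns\Big|\le\binom NS.$$
By (4.4), the contribution of the right side has upper limit at most $C^S/S!$. So (4.4) remains true with the falling factorial replaced by $\mathbf 1\{N=0\}$ and the $s$-th power replaced by $\exp(-\frac12\sum_i\beta_i\ell_i^2)$. The $X_h$ are bounded, so the monomials can then be replaced by continuous functions.

Take for the $f_h$ the indicators of the types and the functions $d(x)p_x(i)p_x(j)/(n\sqrt{v_iv_j})$, on every segment. The mean of the latter on $V_{i'}$ tends to $\beta_i\mathbf 1\{i=j=i'\}$. Hence $\Gamma(A)$ is replaced in the limit by $\mathrm{diag}(\beta_i\ell_i)$. Since $\hat Q$ is conjugate to $Q$ by a diagonal matrix, (4.2) gives the result. ∎

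### 4.3. Block graphs as glued Cayley trees

*Proof of Theorem 4.1.* Both sides factorize over classes, so assume $r=1$. Consider the graph with $N_i=\lfloor n/\beta_i\rfloor$ vertices of type $i$, weight $a_i$ between distinct vertices of type $i$, and weight $b_{ij}/\sqrt n$ between types $i\neq j$, where
$$a_i=cv_i\beta_i^2,\qquad b_{ij}=cv_iq_{ij}\beta_i\beta_j.$$
For small $c>0$, this is a dense sequence satisfying A.1–A.5, with the given $\beta$ and $Q$ and with $v$ replaced by $cv$. The last change does not affect $\rho\cdot\mathbf M_U$.

Place the labels uniformly in their types. Proposition 4.2 shows that the law of $\mathsf D$ of the subtree they span converges vaguely to $\rho\cdot\mathbf M_U$. It remains to show that it converges to $\mathbf P_U$. For $k=1$ this is (K3), so let $k\ge2$.

Cut $T$ into its maximal single-type subtrees, and let $F_i$ be the resulting forest on $V_i$, with $p_i$ components. Given these forests, the components are joined by a UST of the *reduced graph*. In that graph, components $S,S'$ of types $i\ne j$ are joined with weight $|S||S'|b_{ij}/\sqrt n$. The endpoints of the joining edges are independent and uniform in their components.

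Apply (K1) to the reduced graph with $\pi_S=|S|$. Functions supported on one type $i$ and having $\pi$-mean zero give the eigenvalue $D_i=\sum_{j\neq i}b_{ij}N_j/\sqrt n$, with multiplicity $p_i-1$. Functions that are constant on types give eigenvalues that do not depend on the forests. Therefore
$$\mathbf P(F_1,\dots,F_k)\ \propto\ \prod_i\Big[(D_i/a_i)^{p_i}\prod_{S\text{ component of }F_i}|S|\Big].$$

So the $F_i$ are independent. Given $p_i$, the forest $F_i$ is a uniform rooted forest with the roots forgotten. There are $\binom{N-1}{p-1}N^{N-p}$ rooted forests with $N$ vertices and $p$ trees. Hence $p_i-1$ is binomial with parameters $N_i-1$ and $D_i/(D_i+a_iN_i)$, and
$$p_i/\sqrt{N_i}\longrightarrow|q_{ii}|/\sqrt{\beta_i}\quad\text{in probability}.$$
By (K4) and Skorokhod's theorem, we may assume that the ranked relative sizes converge in $\ell^1$ to the $(y_{i,\alpha})_\alpha$ of Construction 2.1. Given their sizes, the components are independent Cayley trees.

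Generate the UST of the reduced graph by Aldous–Broder, starting from the largest component of the first type. The transition probabilities converge in total variation to those in Construction 2.1. The laws of the components containing the labels converge likewise. The limiting chain visits all labelled pieces in finitely many steps, so the two chains can be coupled to agree until then with probability $1-o(1)$.

Only finitely many components are involved, each with finitely many uniform points. Applying (K3) to each of them gives convergence to $\mathbf P_U$. ∎

## 5. Convergence of the Uniform Spanning Tree

Let $U$ have at least two labels of each type, and let $\eta_u$ be uniform on $V_{\theta(u)}$. Sample the labelled vertices from these laws, independently of $T$. Let $t^T$ consist of the $r$ subtrees of $T$ spanned by the labels of the separate classes.

Fix $H\in C_c(\Omega_U)$ with $0\le H\le1$ and $\int H\,d\mathbf P_U>0$, supported in $\{\min_i\ell_i>0\}$. Such functions can be made to increase to $1$ almost everywhere for $\mathbf P_U$. Write $H(t)=H(\mathsf D(t))$ if $t$ is admissible, and $H(t)=0$ otherwise. Call $t$ *relevant* if $H(t)>0$. By Lemma 3.5, relevant forests satisfy $|A|=O(\sqrt n)$ and $\mathrm{hit}(A)=O(\sqrt n)$.

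### 5.1. Cutting between the classes

Given an admissible $t$, let $F$ have the law of $F_A$, and let $E$ be an independent link drawn as in Section 2.2. Put $\kappa_F(x)=a$ if the line of $x$ ends in $A_a$. Write $\mathbf E_t$ and $\mathbf P_t$ for expectation and probability with respect to $(F,E)$, and set
$$b_n=\frac{K_n\,\mathrm{vol}(V)}{\prod_a\mathrm{vol}(C_a)\prod_{h=2}^r\lambda_h}.$$

**Lemma 5.1.** *If $s(E,\kappa_F)\ne0$, then $t\cup F\cup E$ is a spanning tree. For every function $f$ on spanning trees,*
$$\mathbf E[f(T);\,t\subset T]=b_n\nu_n(t)\,\mathbf E_t\big[s(E,\kappa_F)f(t\cup F\cup E)\big].\tag{5.1}$$

*Proof.* The forest $t\cup F$ has $r$ components, indexed by $\kappa_F$. This gives the first claim.

Now fix a spanning tree $T\supset t$. For $a\ge2$ and $e\in T\setminus t$, let $M_{ae}$ be $+1$ or $-1$ if the path in $T$ from $A_1$ to $A_a$ uses $e$ forwards or backwards, and $0$ if it does not use $e$. Extend the definition of $B_E(\kappa)$ to arbitrary edge sets. If $\kappa=a$ on each $A_a$, telescoping along these paths gives
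$$MB_{T\setminus t}(\kappa)=I.\tag{5.2}$$
Take $\kappa=\kappa_0$, and let $M_E$ consist of the columns indexed by $E$. The Cauchy–Binet formula gives
$$\sum_{\text{links }E\subset T}\det M_E\,\det B_E(\kappa_0)=1.$$

If two of the sets $A_a$ are connected in $T\setminus E$, then $M_E$ has a zero row or two equal rows. Otherwise $F=T\setminus(t\cup E)$ is a spanning forest rooted at $A$. In that case (5.2) with $\kappa=\kappa_F$ reads $M_EB_E(\kappa_F)=I$, so $\det M_E=\det B_E(\kappa_F)$.

Thus the sum of $s(E,\kappa_F)$ over all decompositions $T=t\cup F\cup E$ equals $1$. Multiply by $f(T)\mathbf P(T)$, sum over $T$, and use (K1) and (4.1). ∎

**Lemma 5.2.** *Uniformly over relevant $t$, we have $b_n\mathbf E_t[s(E,\kappa_F)]\ge1-o(1)$. Moreover, the sequence $b_n$, which does not depend on $U$, is bounded.*

*Proof.* Start a random walk at any vertex. By (3.1) and Lemma 3.1,
$$\mathbf P(\text{some step other than the first changes class before the walk stops at }A)\le\mathrm{hit}(A)\cdot o(n^{-1/2})=o(1).\tag{5.3}$$
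Let $\chi_a(x)$ be the probability that the walk from $x$ first hits $A$ in $A_a$. By (5.3) and (3.2), $\|\chi_a-\mathbf 1_{C_a}\|^2=o(n^2)$.

Let $\bar L$ be the matrix of the form $\mathcal E$ on $\chi_1,\dots,\chi_r$. It is the Schur complement of $L_{A^c}$ in the Laplacian of $G$ with each $A_a$ contracted. So it is a Laplacian on $[r]$, and we let $\bar Z$ be the total weight of its spanning trees. The spanning trees of $G$ containing $t$ have total weight $w(t)\det L_{A^c}\cdot\bar Z$. By Lemma 5.1,
$$\bar Z=K_n\mathbf E_t[s(E,\kappa_F)].$$
Apply the min-max principle on the span of the $\chi_a$. For $h\le r$, it bounds $\lambda_h$ by $1+o(1)$ times the $h$-th eigenvalue of $\mathrm{diag}(\mathrm{vol}(C_a))^{-1}\bar L$. By (K1),
$$\prod_{h=2}^r\lambda_h\le(1+o(1))\frac{\bar Z\,\mathrm{vol}(V)}{\prod_a\mathrm{vol}(C_a)}.$$
This is the first claim.

Next, let $\mathcal S$ be the event that the line of every $y\in Y(E)$ stays in the class of $y$. By Wilson's algorithm, A.1 and (5.3), $\mathbf P_t(\mathcal S)\ge(\delta-o(1))^{2r-2}$. On $\mathcal S$, the graph $t\cup F\cup E$ is a spanning tree. It determines $E$, as the set of class-changing edges on its paths between the sets $A_a$. Distinct pairs $(F,E)$ in $\mathcal S$ therefore give distinct trees, and so
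$$\mathbf E_t[s(E,\kappa_F)]=\bar Z/K_n\ge\mathbf P_t(\mathcal S).$$
Multiply (5.1), with $f=1$, by $\eta(t)H(t)$ and sum over $t$. By Proposition 4.2 and Theorem 4.1,
$$1\ge b_n(\delta-o(1))^{2r-2}\Big(\int H\,d\mathbf P_U-o(1)\Big).$$
Hence $b_n$ is bounded. ∎

### 5.2. Convergence of the sampled distances

Let $\Delta_n$ be the matrix of distances in $T$ between the labels, divided by $\sqrt n$. Let $\Delta^g$ be the corresponding matrix in Construction 2.2 with pattern $g$.

**Proposition 5.3.** *The weights $\varpi(g)$ are non-negative with positive sum, and $\mathbf E H(t^T)\to\int H\,d\mathbf P_U$. The matrix $\Delta_n$ converges in law to $\Delta^g$, where $g$ is drawn proportionally to $\varpi$.*

*Proof.* We evaluate (5.1) after multiplying by $\eta(t)H(t)$ and summing over $t$. Fix a link $E$ and write $Y=Y(E)$. Consider the finite measure on pairs $(t,F)$ that gives $t$ the mass $\nu_n(t)\eta(t)H(t)$ and then samples $F_A$. All errors below are uniform in $E$.

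*Step 1: the endpoints become new labels.* By (4.2) and (4.3), the event $A\cap Y\ne\emptyset$ has mass $O(n^{-1/2})$. Outside this event, run Wilson's algorithm from the vertices of $Y$. Let $z_y$ be the first step of the walk from $y$, and let $\theta(y)$ be its type. The expected number of visits to $Y$ by these walks, at positive times before hitting $A$, is $O(\mathrm{hit}(A)/n)=o(1)$.

So, at a cost $o(1)$, the lines of $Y$ consist of the edges $yz_y$ and the lines of the $z_y$ in an independent copy of $F_A$. Let $t'$ be the union of $t$ and the latter lines, labelled by $U'=U\sqcup Y$.

Fix the types $\theta(y)$. Then $z_y$ is distributed according to $\eta_y=P(y,\cdot)\mathbf 1_{V_{\theta(y)}}$. This measure is bounded by $1/(\delta n)$ and has mass $p_y(\theta(y))$. If $t'$ has vertex set $A'$, then by (K1) its added lines have probability $w(t'\setminus t)\det L_{A'^c}/\det L_{A^c}$. Hence each admissible $t'$ has mass exactly $\nu_n(t')\eta(t')H(t)$.

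Apply Proposition 4.2 and Theorem 4.1 to $U'$. Up to $o(1)$, tested on compactly supported functions, the admissible part of our measure is
$$\prod_{y\in Y}p_y(\theta(y))\cdot H\cdot\mathbf P_{U'},$$
where $H$ is evaluated on the subforest spanned by $U$. Since $\mathbf P_{U'}$ restricts to $\mathbf P_U$, this has total mass $\prod_yp_y(\theta(y))\int H\,d\mathbf P_U$. By Proposition 4.2 for $U$, that is also the total mass of our measure, up to $o(1)$. Thus non-admissible $t'$ have mass $o(1)$, and the approximation extends to bounded continuous test functions.

*Step 2: gluing.* When $t'$ is admissible, $\kappa_F=\bar\theta$ on $Y$. Suppose also that $s(E,\bar\theta)\ne0$. Identify $z_y$ with $z_{y'}$ in $t'$ whenever $y$ and $y'$ lie in the same component of $E$. This changes the distances between labels by $O(1)$, compared with $t\cup F\cup E$. It is the gluing of Construction 2.2 with pattern $g(E,\theta)$.

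Average over $E$ and $\theta$, and recall that $b_n$ is bounded. For bounded Lipschitz $f$ we obtain
$$\mathbf E\big[H(t^T)f(\Delta_n)\big]=b_n\sum_g\varpi_n(g)\,\mathbf E\big[Hf(\Delta^g)\big]+o(1).\tag{5.4}$$
For $f=1$, the left side is at most $1$, and it is at least $\int H\,d\mathbf P_U-o(1)$ by Lemma 5.2. Letting $H$ increase to $1$ gives
$$b_n\sum_g\varpi_n(g)\to1.$$
Consequently $\sum_g\varpi(g)>0$ and $\mathbf EH(t^T)\to\int H\,d\mathbf P_U$. We may then remove $H$ from (5.4). This gives the stated limit, once we know that the weights are non-negative.

*Step 3: positivity.* Given $T\supset t$, let $\sigma$ be the smallest subforest of $T\setminus t$ that connects $t_1,\dots,t_r$. For each connected cluster of class-changing edges of $\sigma$, record the set of types of the vertices of $\sigma$ at distance two from that cluster.

In the situation of Step 2, $\sigma$ consists of $E$ and the lines of $Y$. Outside a set of mass $o(1)$, the segment of $t'$ at each leaf $z_y$ has length greater than three. By (4.3), we may also assume that its first two edges do not change type. The recorded family is then $g(E,\theta)$.

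Repeat the computation of (5.4) with the indicator that the recorded family equals $g$. This gives $b_n\varpi_n(g)\int H\,d\mathbf P_U\ge-o(1)$, and so $\varpi(g)\ge0$. ∎

### 5.3. Proof of Theorem 2.3

Part 1 is Lemma 3.1.

*Part 2.* Sample an infinite sequence of labels of each type, and let $U_p$ consist of the first $p$ of each. Distances in $T$ are now divided by $\sqrt n$. We claim that for every $\varepsilon>0$,
$$\lim_{p\to\infty}\limsup_{n\to\infty}\mathbf P(U_p\text{ is not }\varepsilon\text{-dense in }T)=0.\tag{5.5}$$

By (K3), applied to one piece of each type, $\min_i\ell_i\to\infty$ in probability under $\mathbf P_{U_p}$. Choose $p$, and then $H$ with $\int H\,d\mathbf P_{U_p}\ge1-\varepsilon$, so that $\min_i\ell_i$ is large on the support of $H$. By Lemma 3.5, we can arrange that Lemma 3.6 applies to every relevant $t$.

In (5.1), the tree contains $F$ and $|s|\le1$. So the probability that some vertex is farther than $\varepsilon$ from $t^T$ is at most
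$$1-\mathbf EH(t^T)+b_n\sum_t\nu_n(t)\eta(t)H(t)\,\mathbf P\big(\mathrm{hgt}(F_A)>\varepsilon\sqrt n\big)\le C\varepsilon+o(1),$$
where $C$ does not depend on $\varepsilon$ or $p$.

In $\mathscr T$, the subtree spanned by $U_p$ is compact. The labels are dense, because $\sum_i\mu_i$ has full support. So, for large $p'$, this subtree lies within $\varepsilon/2$ of $U_{p'}$ with probability at least $1-\varepsilon$. In a tree, the largest distance from the span of $U_p$ to $U_{p'}$ is a continuous function of the distance matrix. By Proposition 5.3, $U_{p'}$ is therefore $2\varepsilon$-dense in $T$ with probability at least $1-C'\varepsilon-o(1)$. This proves (5.5).

Passing (5.5) to the limit with Proposition 5.3 shows that the set of all labels in $\mathscr T$ is almost surely totally bounded. Since it is dense and $\mathscr T$ is complete, $\mathscr T$ is compact.

Let $X_n^p$ be the finite space $U_p\subset T$, carrying the empirical measure of each type $i$, normalized to mass $|V_i|/n$. Define $X^p\subset\mathscr T$ in the same way, with masses $m_i$. Proposition 5.3 gives $X_n^p\Rightarrow X^p$, and $X^p\to\mathscr T$ almost surely as $p\to\infty$.

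If $U_{p_0}$ is $\varepsilon$-dense, partition $T$ into at most $kp_0$ cells of diameter at most $2\varepsilon$. The later labels are independent of these cells. By Chebyshev's inequality, their empirical measures approximate the masses of the cells as $p\to\infty$, uniformly in $n$. With (5.5), this shows that the GHP distance between $X_n^p$ and $(T,\vec\mu_n)$ tends to zero in probability when $n\to\infty$ and then $p\to\infty$. The convergence follows from [Bil99, Theorem 3.2].

*Part 3.* Let $v$ be a positive reversible measure for $Q$. Take $|V_i|=\lfloor m_in\rfloor$. Choose $\omega:V\to(0,1]$, taking at most two fixed values on each $V_i$, so that the mean of $\omega^2$ on $V_i$ divided by the squared mean of $\omega$ tends to $m_i\beta_i$. This is possible because $m_i\beta_i\geq1$.

Use weights $a_i\omega(x)\omega(y)$ inside $V_i$, and $b_{ij}/\sqrt n$ between types. For a small $c>0$, choose the constants so that
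$$\mathrm{vol}(V_i)/n^2\to cv_i,\qquad w(V_i,V_j)/n^{3/2}\to cv_iq_{ij}.$$
For each junction of the pattern, select a previously unused vertex of each of its types, and join these vertices by a path of edges of weight one.

Assumptions A.1–A.4 hold with the required parameters. There is exactly one link, and each of its endpoints receives its own type with probability $1-o(1)$. So $\varpi$ is the point mass at the given pattern. ∎

## 6. When the Limit is the Continuum Random Tree

*Proof of Theorem 2.4.* If $\sqrt n\lambda_2\to\infty$, Lemma 3.2 forces $k=1$ along every subsequence given by Theorem 2.3. The limit is then the CRT with distances multiplied by $\beta_1^{-1/2}$. This proves sufficiency, with the stated $a_n$.

Otherwise, there is a subsequence that satisfies A.1–A.5 and on which $\sqrt n\lambda_2$ is bounded. On it, $k\ge2$ by Lemma 3.2, and $\sum_im_i=1$. Suppose that constants $a_n$ exist. Comparing two-point distances shows that $a_n\sqrt n$ stays in a compact subset of $(0,\infty)$. So $\mathscr T$, with its types forgotten, has the law of a CRT with distances multiplied by a constant $\beta^{-1/2}$. We show that this is impossible.

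**Case $r\ge2$.** Some class $I_a$ is a leaf of the incidence tree. Its junction point splits $\mathscr T$ into two parts, of masses $\sum_{i\in I_a}m_i$ and $1-\sum_{i\in I_a}m_i$. These masses belong to a fixed finite subset of $(0,1)$.

In the CRT coded by a Brownian excursion $\mathbf e$, such a point would give an interval $[s,s+h]\subset(0,1)$, with $h$ in that finite set, such that
$$\mathbf e(s)=\mathbf e(s+h)=\min_{[s,s+h]}\mathbf e.$$
Fix a rational time inside the interval. By local absolute continuity, we may replace $\mathbf e$ by a two-sided Brownian motion centred at that time.

The lengths of all such intervals lie in the closed range of the sum of the forward and backward first-passage subordinators, because these have no common jump. This sum is a stable subordinator of index $1/2$. Its closed range is scale invariant in law and has Lebesgue measure zero, so it almost surely misses each fixed $h>0$. This is a contradiction.

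**Case $r=1$.** Let $R_{ij}$ be the effective resistances of the network on $[k]$ with conductances $v_iq_{ij}$. Expanding the determinant in Theorem 4.1 into principal minors and using (K1), we find that the two-point distance has the continuous density
$$f(t)=\sum_{i,j}\frac{m_im_j}{v_j}\,\mathbf E_i\Big[\mathcal P(\ell)\,e^{-\frac12\sum_h\beta_h\ell_h^2};\ J(t)=j\Big].$$
Here $\ell$ is the vector of occupation times of $J$ on $[0,t]$, and
$$\mathcal P(\ell)=\sum_iv_i\beta_i\ell_i+\sum_{i<j}R_{ij}v_iv_j\beta_i\beta_j\ell_i\ell_j+\cdots$$
is a multi-affine polynomial with non-negative coefficients. By assumption, $f(t)=\beta te^{-\beta t^2/2}$.

First let $t\to0$. This gives $\beta=\sum_im_i^2\beta_i$.

Next let $t\to\infty$, and put $\beta_*=(\sum_i\beta_i^{-1})^{-1}$. By irreducibility, $\ell/t$ lies in any fixed neighbourhood of $(\beta_*/\beta_i)_i$ with probability at least $e^{-Ct}$. Hence $\liminf t^{-2}\log f(t)\ge-\beta_*/2$, and so $\beta\le\beta_*$. Cauchy–Schwarz gives $\sum_im_i^2\beta_i\ge\beta_*$, with equality only if $m_i\beta_i$ is constant. Therefore $m_i\beta_i=\beta$ for all $i$, and
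$$\sum_i\beta_i\ell_i^2=\beta t^2+\beta\sum_i\frac{(\ell_i-m_it)^2}{m_i}.$$

Suppose that $m$ is not proportional to $v$. Then $\ell/t$ lies in a small neighbourhood of $m$ only with exponentially small probability. This forces $f(t)e^{\beta t^2/2}\to0$, which is false. So we may normalize $v=m$.

With $J$ stationary, we now have as $t\to0$
$$f(t)=\mathbf E\Big[\Big(\beta t+\beta^2\sum_{i<j}R_{ij}\ell_i\ell_j\Big)e^{-\frac12\sum_h\beta_h\ell_h^2}\Big]+O(t^5).$$
Indeed, the omitted terms have degree at least three and require at least two jumps. Considering paths with at most one jump gives
$$\mathbf E[\ell_i\ell_j]=\frac{v_iq_{ij}t^3}3+O(t^4)\quad(i\ne j),\qquad\mathbf E\sum_h\beta_h\ell_h^2=k\beta t^2+O(t^3).$$
Foster's theorem states that $\sum_{i<j}v_iq_{ij}R_{ij}=k-1$. Thus
$$f(t)=\beta t-\Big(\frac12+\frac{k-1}6\Big)\beta^2t^3+O(t^4).$$
This agrees with $\beta te^{-\beta t^2/2}$ only if $k=1$, a contradiction. ∎

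## Notation

| Symbol | Meaning |
|---|---|
| $V_i$; $I_a$, $C_a$ | Vertices of type $i$; types and vertices of class $a$ |
| $m_i$, $v_i$, $\beta_i$, $Q$ | Limiting masses, volumes, collision rates and type generator |
| $E$, $s(E,\kappa)$, $\varpi$ | A link, its sign, and the weights of patterns |
| $F_A$, $\mathrm{hit}(A)$ | Forest rooted at $A$; maximal mean hitting time of $A$ |
| $\Omega_U$, $\mathbf P_U$ | Shapes with typed lengths; their limiting law |
| $\nu_n(t)$ | Weight (4.1) of an admissible forest |
| $\mathscr T$ | The multitype Brownian tree |
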